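\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{assumption}[thm]{Assumption}
\newcommand{\RR}{{\mathbb R}}
\newcommand{\EE}{{\mathbb E}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\bE}{{\mathbf E}}
\newcommand{\bP}{{\mathbf P}}
\newcommand{\bs}{{\mathbf s}}
\newcommand{\la}{\lambda}
\newcommand{\ep}{\varepsilon}
\newcommand{\cB}{{\mathcal B}}
\newcommand{\cC}{{\mathcal C}}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\cG}{{\mathcal G}}
\newcommand{\cK}{{\mathcal K}}
\newcommand{\cL}{{\mathcal L}}
\newcommand{\cN}{{\mathcal N}}
\newcommand{\cP}{{\mathcal P}}
\newcommand{\cQ}{{\mathcal Q}}
\newcommand{\cR}{{\mathcal R}}
\newcommand{\cT}{{\mathcal T}}
\newcommand{\cV}{{\mathcal V}}
\newcommand{\cX}{{\mathcal X}}
\newcommand{\cZ}{{\mathcal Z}}
\newcommand{\fp}{{\mathfrak p}}
\newcommand{\fr}{{\mathfrak r}}
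\newcommand{\dAg}{d_U^{Ag}}
\newcommand{\wick}[1]{\,{:}#1{:}\,}
\numberwithin{equation}{section}
\begin{document}
\title{Precise tunneling asymptotics for spatially cut-off
$P(\phi)_2$-Hamiltonians with two or more wells}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the gap between the two lowest eigenvalues of the spatially cut-off $P(\phi)_2$-Hamiltonian on the line as $\la=1/\hbar\to\infty$. For a symmetric double well we prove that its exponential decay rate equals the Agmon distance $d$, even if the wells are degenerate. For a nondegenerate double well we obtain a complete asymptotic expansion. For an even potential with any number of nondegenerate wells, of which one symmetric pair is lowest in perturbation theory, we prove that the gap is asymptotic to $C\la^{p}(\log\la)^{q}e^{-\la d}$, and we determine $C,p,q$. The power $p$ depends on the zero point energies of the intermediate wells, and the logarithm comes from the continuous spectrum. Nothing is assumed about the instantons.
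\end{abstract}

\section{Introduction}

The spatially cut-off $P(\phi)_2$-Hamiltonian quantizes a nonlinear Klein--Gordon equation on the line. It can be viewed as a Schr\"odinger operator in infinitely many variables, whose potential is the classical static energy $U$. For a symmetric double well in finite dimensions, Simon \cite{S2} identified the decay rate of the lowest spectral gap with the Agmon distance. Helffer and Sj\"ostrand \cite{HS1} found the prefactor under conditions on the minimal geodesics. For the $P(\phi)_2$-Hamiltonian, Aida \cite[Theorem 2.6]{A} proved
\begin{equation}\label{aida}
\limsup_{\la\to\infty}\la^{-1}\log\bigl(E_2(\la)-E_1(\la)\bigr)\le-\dAg(-h_*,h_*)
\end{equation}
when $U$ is even and has exactly two zero points $\pm h_*$, both nondegenerate. He left the precise asymptotics of the gap as an open problem. We know of no published improvement of (\ref{aida}).

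We solve this problem under Aida's hypotheses, and we go beyond them in two directions. First, equality holds in (\ref{aida}) without nondegeneracy. Second, we find the precise asymptotics when further wells lie between $-h_*$ and $h_*$. No minimizing instanton joins $-h_*$ to $h_*$ in that case. Tunneling proceeds along a chain of instantons which repel each other. The repulsion produces a Gamma function, an anomalous power of $\la$ and, if the Hessian at an intermediate well has no bound state, a power of $\log\la$.

Section 2 contains the statements. In Section 3 we collect the facts on the classical action and estimate path integrals over bounded time intervals. Since the space is not compact, the semigroup has no trace, and we work throughout with operator norms. In Section 4 we show that a path which tunnels stays near a chain of instantons, and we determine the decay rate. In Section 5 we express the gap as a transition rate of the ground state process, and then as an integral over the positions of the instantons, which we evaluate. Section 6 gives examples. The results on the Agmon distance and on instantons are proved in Section 7.

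\section{Statement of main results}

Let $m>0$ and $B=(m^2-\partial_x^2)^{1/2}$ on $L^2(\RR)$. Let $\mu$ be the centered Gaussian measure on ${\mathcal S}'(\RR)$ with covariance $B^{-1}$, and let $-L=d\Gamma(B)$ be the free Hamiltonian on $L^2(\mu)$. Let $P$ be a real polynomial of degree $2M\ge4$ with leading coefficient $a_{2M}>0$. Let $g\ge0$ be smooth with support in $(-\ell,\ell)$, where $\ell\in{\mathbb N}$. As in \cite{A}, set
\begin{gather*}
H_\la=-L+\la\int_\RR\wick{P\bigl(w(x)/\sqrt\la\bigr)}g(x)\,dx,\\
U(h)=\int_\RR\Bigl(\frac14h'^2+\frac{m^2}4h^2+gP(h)\Bigr)dx\qquad(h\in H^1(\RR)).
\end{gather*}
The bottom $E_1=E_1(\la)$ of the spectrum of $H_\la$ is a simple eigenvalue with a normalized eigenfunction $\Omega>0$, and the spectrum in $[E_1,E_1+m)$ is discrete \cite{S1,SH}. We write
$$
E_2=\inf\bigl(\sigma(H_\la)\setminus\{E_1\}\bigr),\qquad\Delta(\la)=E_2-E_1 .
$$
The Agmon distance $\dAg(h,k)$ is the infimum of $\int_0^1\sqrt{U(c(t))}\|c'(t)\|_{L^2}dt$ over absolutely continuous curves $c$ in $H^1(\RR)$ from $h$ to $k$. The hypotheses of (\ref{aida}) are the following three.

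\begin{assumption}
{\rm (A1)} $U\ge0$, and the set $\cZ=\{U=0\}$ of wells is finite and nonempty.

\noindent{\rm (A2)} $\inf\sigma(B^2+2gP''(h))>0$ for every $h\in\cZ$.

\noindent{\rm (A3)} $P$ is even and $\cZ=\{-h_*,h_*\}$ with $h_*\ne0$.
\end{assumption}

Our first result does not use (A2).

\begin{thm}\label{rate}
Assume {\rm (A1)}. Then
$$
\liminf_{\la\to\infty}\la^{-1}\log\Delta(\la)\ge-\max_{h,k\in\cZ}\dAg(h,k).
$$
If {\rm (A3)} also holds, then $\lim_{\la\to\infty}\la^{-1}\log\Delta(\la)=-\dAg(-h_*,h_*)$.
\end{thm}

Now assume (A1) and (A2). The wells are strictly ordered as functions on $\RR$, and we number them by consecutive integers, $\cdots<h_{j-1}<h_j<\cdots$. Among the paths from $h_{j-1}$ to $h_j$, the Euclidean action
$$
I(u)=\int_\RR\Bigl(\frac14\|\partial_tu(t)\|_{L^2}^2+U(u(t))\Bigr)dt
$$
has a minimizer $u^j$, the instanton, which is unique up to time translation (Lemma \ref{classical}). We fix one translate. Put
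$$
B_j=(B^2+2gP''(h_j))^{1/2},\qquad\omega_j=\inf\sigma(B_j)\in(0,m],
$$
$$
\beta_j=\begin{cases}0&\text{if }\omega_j<m,\\
1/2&\text{if $\omega_j=m$ and $B_j^2\varphi=m^2\varphi$ has a bounded solution $\varphi\neq0$},\\
3/2&\text{otherwise.}\end{cases}
$$
The harmonic approximation $H^{(j)}=-L+\frac12\int gP''(h_j)\wick{w^2}dx$ has a positive normalized ground state $\Omega_j$, with energy $e_j=-\frac14\|(B_j-B)B^{-1/2}\|_{HS}^2$ \cite[Lemma 3.6]{A}. This energy is the first term of the perturbation series
\begin{equation}\label{series}
e_j+e_{j,1}\la^{-1}+e_{j,2}\la^{-2}+\cdots
\end{equation}
of the well $h_j$, which is defined in Lemma \ref{onewell}.

\begin{assumption}
{\rm (A4)} $P$ is even, and there is a well $h_*>0$ such that the common series $(\ref{series})$ of $\pm h_*$ is lexicographically smaller than that of every other well.
\end{assumption}

Clearly (A3) implies (A4). For even $P$, (A4) also holds whenever $\min_je_j$ is attained at one pair $\pm h_*$ only. Under (A4) we choose the numbering so that
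$$
h_0=-h_*,\qquad h_r=h_*,\qquad\text{and we put}\quad d=\dAg(-h_*,h_*).
$$
There may be wells below $h_0$ and above $h_r$.

Two families of constants enter the result. The number $A_j\in(0,\infty)$ is the Gaussian fluctuation integral around $u^j$, given by (\ref{Aj}). The number $b_j\in(0,\infty)$ measures the repulsion between consecutive instantons (Lemma \ref{interaction}):
$$
b_j=\lim_{\tau\to\infty}\tau^{\beta_j}e^{\omega_j\tau}\Bigl[I\bigl(u^j+u^{j+1}(\cdot-\tau)-h_j\bigr)-I(u^j)-I(u^{j+1})\Bigr].
$$

\begin{thm}\label{main}
Assume {\rm (A1), (A2), (A4)}. Then, as $\la\to\infty$,
$$
\Delta(\la)=(2+o(1))\,\la^{r/2}e^{-\la d}\prod_{j=1}^rA_j\prod_{j=1}^{r-1}G_j(\la).
$$
Here, with $\nu_j=(e_j-e_0)/\omega_j$,
$$
G_j(\la)=\frac{\Gamma(\nu_j)}{\omega_j}\left(\frac{(\omega_j^{-1}\log\la)^{\beta_j}}{b_j\la}\right)^{\nu_j}\qquad\text{if }\nu_j>0 .
$$
If $\nu_j=0$, then $G_j(\la)=\la^n/(e_{j,n}-e_{0,n})$, where $n$ is the first index with $e_{j,n}\ne e_{0,n}$.
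\end{thm}

When $r=1$ we can say more. On $L^2(\RR^2)$ let
$$
\cL_*=-\partial_t^2+B_1^2,\qquad q=2g\bigl(P''(u^1)-P''(h_*)\bigr),\qquad\cK=\cL_*^{-1/2}q\cL_*^{-1/2}.
$$
The operator $\cK$ is Hilbert--Schmidt, and its lowest eigenvalue is $-1$ and is simple. Let $D=\prod(1+\varkappa)e^{-\varkappa}$, where $\varkappa$ runs over the other eigenvalues. Let $\varrho(x)$ be the diagonal of the continuous kernel of $B_1^{-1}-B^{-1}$.

\begin{thm}\label{expansion}
Assume {\rm (A1), (A2), (A3)}, or more generally {\rm (A1), (A2), (A4)} with $r=1$. There are real numbers $\alpha_n$ such that for every $N$
$$
\Delta(\la)=\sqrt\la\,e^{-\la d}\Bigl(\sum_{n<N}\alpha_n\la^{-n}+O(\la^{-N})\Bigr),
$$
and
$$
\alpha_0=2A_1=\left(\frac{\langle\partial_tu^1,\cL_*\partial_tu^1\rangle}{\pi D}\right)^{1/2}\exp\Bigl(-\frac12-\frac14\iint q\varrho\,dt\,dx\Bigr)>0 .
$$
\end{thm}

If $P$ is even and $0$ is the only lowest well, the proof of Lemma \ref{low} shows that the gap is not exponentially small. Thus two questions about even $P$ are not settled here. One is the case of degenerate wells, beyond Theorem \ref{rate}. The other is the case where two lowest wells, not exchanged by the symmetry, have the same series (\ref{series}) to all orders.

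We close this section with comments on related work. In finite dimensions, tunneling through non-resonant wells was studied by Helffer and Sj\"ostrand \cite{HS3}; see \cite{BK} for recent calculations in one dimension. The form of Theorem \ref{expansion} is predicted by the instanton calculus \cite{C}. From that calculus we take the collective coordinates and the integration over instanton separations \cite{Z}. The description of tunneling by jumps of the ground state process goes back to \cite{JMS}, and the dilute instanton gas has been justified in quantum mechanics in \cite{BBD,Sh}. In infinite dimensions, Brooks and Di Ges\`u \cite{BD} found the sharp gap of a different operator, the generator of the stochastic Allen--Cahn equation. Gess, Seong and Tsatsoulis \cite{GST} expanded the $\Phi^4_2$ measure on a fixed torus around its minimizers. Large deviations of Wick polynomials are already a main tool in \cite{A}, where the existence of an instanton for two nondegenerate wells is also proved. The ordering argument for minimizers is that of Moser--Bangert theory; see \cite{RS}, and \cite{DR} for cylinders.

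\section{Preliminaries}

We assume (A1) from now on. The letters $c,C$ denote positive constants independent of $\la$.

\subsection{The classical action}

We write $I_J$ for the action over a time interval $J$, and $I_J^0$ for the same functional with $P=0$. Let $\cP_{ik}$ be the set of paths of finite action which tend in $L^2$ to $h_i$ as $t\to-\infty$ and to $h_k$ as $t\to+\infty$. Put $d_{ik}=\inf_{\cP_{ik}}I$ and $d_j=d_{j-1,j}$. For $i<k$, the \emph{chain} from $h_i$ to $h_k$ with centers $s_{i+1}<\dots<s_k$ is
$$
u_\bs(t)=h_i+\sum_{j=i+1}^k\bigl(u^j(t-s_j)-h_{j-1}\bigr).
$$
Its \emph{spacings} are $\tau_j=s_{j+1}-s_j$.

A \emph{cell} is an interval $[l,l+1]$ with $l\in{\mathbb Z}$. We set
$$
|u|_l=\|1_{[l,l+1]\times[-\ell,\ell]}\,u\|_{H^{-1/4}(\RR^2)}.
$$
This seminorm controls averages over rectangles in $[l,l+1]\times[-\ell,\ell]$, since their indicator functions belong to $H^{1/4}$. We say that the cell has \emph{$\ep$-label $j$} if $|u-h_j|_l\le\ep$. The next two lemmas are proved in Section 7.

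\begin{lem}\label{classical}
$(1)$ The wells are strictly ordered. For bounded $J$ and $\delta>0$ there is $c>0$ such that $I_J(u)\le c$ implies $\|u-h_j\|_{H^1(J\times\RR)}\le\delta$ for some $j$.

\noindent$(2)$ We have $d_{ik}=\dAg(h_i,h_k)$, $d_j>0$, and $d_{ik}=d_{i+1}+\dots+d_k$ for $i<k$. The infimum $d_{ik}$ can be restricted to paths which are $H^2$ on bounded strips and constant for large $|t|$.

\noindent$(3)$ Let $\ep$ be small and $K,\gamma>0$. The following holds for all large $R$. Suppose that $I_J(u)\le K$, and that $J$ begins with $R$ cells of $\ep$-label $i$ and ends with $R$ other cells of $\ep$-label $k$. Then some $\tilde u\in\cP_{ik}$ satisfies $I(\tilde u)\le I_J(u)+\gamma$ and $|\tilde u-u|_l\le\ep+\gamma$ on all cells of $J$.

\noindent$(4)$ The infimum $d_j$ is attained. The minimizer $u^j$ is smooth and unique up to translation, and $\partial_tu^j>0$.

\noindent$(5)$ For $i<k$ and $\delta,\tau'>0$ there is $\eta>0$ with the following property. If $u\in\cP_{ik}$ and $I(u)\le d_{ik}+\eta$, then $\sup_t\|u(t)-u_\bs(t)\|_{L^2}\le\delta$ for a chain with spacings at least $\tau'$.
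\end{lem}

We always take $\ep$ so small that $|h_i-h_k|_0>4\ep$ for $i\ne k$ and that the following holds. This is possible because the instantons are increasing.
\begin{itemize}
\item[(M)] A chain from $h_i$ to $h_k$ satisfies $|u_\bs-h_i|_l>4\ep$ on every cell to the right of its first center, and $|u_\bs-h_k|_l>4\ep$ on every cell to the left of its last center.
\end{itemize}
Fix a smooth $\zeta\ge0$, $\zeta\neq0$, supported in $(-1,1)\times(-\ell,\ell)$, and let $\zeta_s(t,x)=\zeta(t-s,x)$. The gradient of the action is
$$
\fr(u)=\tfrac12(-\partial_t^2+B^2)u+gP'(u).
$$

\begin{lem}\label{interaction}
Assume {\rm (A2)}.

\noindent$(1)$ As $t\to\infty$, the functions $h_j-u^j(t)$ and $u^{j+1}(-t)-h_j$ and their derivatives are $O(e^{-\omega t})$ in $L^2\cap L^\infty$ for every $\omega<\omega_j$. The operator $\cL_j=-\partial_t^2+B^2+2gP''(u^j)$ on $L^2(\RR^2)$ is nonnegative, and $0$ is a simple isolated eigenvalue with eigenfunction $\partial_tu^j$. If $J\supset[-R,R]$ with $R$ large, then for $z\in H^1(J\times\RR)$
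\begin{equation}\label{coercive}
I_J^0(z)+\frac12\iint_{J\times\RR}gP''(u^j)z^2+\frac14\langle z,\zeta\rangle^2\ge cI_J^0(z).
\end{equation}

\noindent$(2)$ There are $b_j>0$ with the following property. Put $\Phi_j(\tau)=b_j\tau^{-\beta_j}e^{-\omega_j\tau}$ and, for a chain from $h_i$ to $h_k$, put $\vartheta=\sum_{i<j<k}e^{-3\omega_j\tau_j/4}$. As $\min_j\tau_j\to\infty$,
\begin{gather}
I(u_\bs)=d_{ik}+(1+o(1))\sum_{i<j<k}\Phi_j(\tau_j),\label{repulsion}\\
\sum_l\|\fr(u_\bs)\|_{L^2([l,l+1]\times\RR)}\le C\vartheta.\label{residual}
\end{gather}
\end{lem}

\subsection{Transfer operators}

Let $\phi$ be the centered Gaussian field on $\RR^2$ with covariance $2(-\partial_t^2+B^2)^{-1}$, with law $\PP$ and expectation $\EE$. Its time slices $\phi_t$ form the stationary Markov process with generator $L$. The seminorms $|\phi|_l$ are finite almost surely. Labels of $\phi$ always mean labels of $\phi/\sqrt\la$.

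For a function $G$ of the field on $J\times\RR$, $J=[a,b]$, define an operator on $L^2(\mu)$ and a norm by
$$
(f,\cT_J[G]f')=\EE[f(\phi_a)\,G\,f'(\phi_b)],\qquad N_J(G)=\|\cT_J[|G|]\|.
$$
Then $\|\cT_J[G]\|\le N_J(G)$. The norm $N_J$ is monotone and satisfies H\"older's inequality, because it is a supremum of $L^1$-norms. The Markov property gives $\cT_{[a,c]}[GG']=\cT_{[a,b]}[G]\cT_{[b,c]}[G']$ for functions $G,G'$ of the field on the respective strips. The Feynman--Kac--Nelson formula \cite{S1} reads
$$
\cT_J[e^{-\cV_J}]=e^{-|J|H_\la},\qquad\cV_J=\la\iint_{J\times\RR}g\wick{P(\phi/\sqrt\la)}.
$$

Let $|J|\ge1$ and $f,f'\ge0$. Since $B\ge m$, Nelson's hypercontractivity \cite{S1} and Borell's reverse inequality \cite{Bo} give
\begin{equation}\label{hyper}
\|f\|_{1-e^{-m}}\|f'\|_{1-e^{-m}}\le\EE[f(\phi_a)f'(\phi_b)]\le\|f\|_{1+e^{-m}}\|f'\|_{1+e^{-m}}.
\end{equation}
By the upper bound and H\"older's inequality, there are $q_0>2$ and $p_0<\infty$ such that
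\begin{equation}\label{crude}
N_J(G)\le\|\cT_J[|G|]\|_{L^2\to L^{q_0}}\le\|G\|_{L^{p_0}(\PP)}.
\end{equation}

For a bounded function $u$ put
$$
\cQ_J(u)=\frac12\iint_{J\times\RR}gP''(u)\wick{\phi^2},\qquad
\cR_J(u)=\sum_{n=3}^{2M}\frac{\la^{1-n/2}}{n!}\iint_{J\times\RR}gP^{(n)}(u)\wick{\phi^n}.
$$
Let $W_h$ be the positivity preserving unitary operator
$$
W_hf(w)=f(w+\sqrt\la h)\exp\Bigl(-\frac{\sqrt\la}2\langle Bh,w\rangle-\frac\la4\langle Bh,h\rangle\Bigr),
$$
and write $W_j=W_{h_j}$. If $u\in H^2(J\times\RR)$ and $\partial_tu=0$ at both ends of $J$, then
\begin{equation}\label{shift}
\cT_J[Ge^{-\cV_J}]=e^{-\la I_J(u)}\,W_{u(a)}^*\,\cT_J\bigl[G(\phi+\sqrt\la u)\,e^{-\sqrt\la\phi(1_J\fr(u))-\cQ_J(u)-\cR_J(u)}\bigr]W_{u(b)}.
\end{equation}
To see this, extend $u$ by $e^{-(a-t)B}u(a)$ for $t<a$ and by $e^{-(t-b)B}u(b)$ for $t>b$, and apply the Cameron--Martin formula. The two half planes contribute exactly the densities in $W_{u(a)}$ and $W_{u(b)}$.

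In the next two lemmas $J$ is a fixed interval with integer endpoints. Let $\chi_J$ be the indicator function of the event that $|\phi|_l\le\ep\sqrt\la$ on all cells of $J$.

\begin{lem}\label{small}
Let $p,C_0<\infty$ and $\gamma>0$. If $\ep$ is small and $\la$ is large, then uniformly in $\|u\|_\infty\le C_0$
$$
\|\chi_Je^{-\cQ_J(u)-\cR_J(u)}\|_p\le e^{\gamma\la},\qquad\|\chi_Je^{-\cR_J(u)}\|_p\le C .
$$
\end{lem}

\begin{proof}
For functions $c_n$ in a bounded subset of $L^\infty$, consider
$$
Y_\la=\sum_{n=0}^{2M}\la^{-n/2}\iint_{J\times\RR}gc_n\wick{\phi^n},\qquad Y(z)=\sum_{n=0}^{2M}\iint_{J\times\RR}gc_nz^n .
$$
For dyadic $\kappa\ge2$, let $\phi^\kappa$ be obtained by averaging $\phi$ over the dyadic squares of side $1/\kappa$ in $J\times[-\ell,\ell]$. The covariance of $\phi$ has a logarithmic singularity, so its averages converge in every $L^p$ at a power rate. Hence $\EE(\phi^\kappa)^2\le C\log\kappa$ and, for some $\theta>0$,
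$$
\Bigl\|\iint gc_n(\wick{\phi^n}-\wick{(\phi^\kappa)^n})\Bigr\|_2\le C\kappa^{-\theta}.
$$
We also use the bound
\begin{equation}\label{chaos}
\PP(|Z|>t\|Z\|_2)\le Ce^{-ct^{2/n}}
\end{equation}
for $Z$ in the $n$-th Wiener chaos \cite[Chapter 6]{J}. These facts show that, given $\delta,K>0$, for every large $\kappa$ and then for large $\la$,
\begin{equation}\label{approx}
\PP\bigl(|Y_\la-Y(\phi^\kappa/\sqrt\la)|>\delta\bigr)\le e^{-K\la}.
\end{equation}
Here the Wick corrections for $\phi^\kappa$ carry a factor $\la^{-1}$, so they exceed $\delta/2$ only with superexponentially small probability.

Suppose that $c_{2M}=a_{2M}$. Then $\wick{Y(\phi^\kappa/\sqrt\la)}\ge-C(\log\kappa)^M$ for $\la\ge1$. By (\ref{chaos}), $\PP(Y_\la<-C(\log\kappa)^M-1)\le C\exp(-c\la\kappa^{\theta/M})$. Summing over $\kappa$, as in Nelson's argument, we obtain
\begin{equation}\label{nelson}
\|e^{-\la Y_\la}\|_p\le e^{C_p\la}\qquad(p<\infty).
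\end{equation}

Now let $\la Y_\la$ be $\cQ_J(u)+\cR_J(u)$ or $\cR_J(u)$. Given $\delta$, choose $\kappa$ in (\ref{approx}) for $K=2pC_{2p}$. There is no constant term, so $|Y(\phi^\kappa/\sqrt\la)|\le\delta$ on $\{\chi_J=1\}$ if $\ep$ is small. The Schwarz inequality gives
$$
\EE[\chi_Je^{-p\la Y_\la};\,|Y_\la|>2\delta]\le1 .
$$
This proves the first estimate. If only the degrees $n\ge3$ occur and $t\le2\delta\la\le\la$, then (\ref{chaos}) gives
$$
\PP(|\la Y_\la|>t)\le C\exp\Bigl(-ct\min_{n\ge3}(\la/t)^{1-2/n}\Bigr)\le C\exp(-ct(2\delta)^{-1/3}).
$$
For small $\delta$, therefore, $\EE[e^{p|\la Y_\la|};|Y_\la|\le2\delta]\le C$. This proves the second estimate.
\end{proof}

Let $\iota u=(1_{[l,l+1]\times[-\ell,\ell]}u)_l\in X=(H^{-1/4})^{|J|}$, where $l$ runs over the cells of $J$. The next lemma says that the operator norm corresponds to the action with free boundary conditions.

\begin{lem}\label{LD}
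$(1)$ For every closed $F\subset X$,
$$
\limsup_{\la\to\infty}\la^{-1}\log N_J\bigl(1_F(\iota\phi/\sqrt\la)e^{-\cV_J}\bigr)\le-\inf\{I_J(u)\mid u\in H^1(J\times\RR),\ \iota u\in F\}.
$$
$(2)$ Assume {\rm (A2)}. If $J\supset[s-R,s+R]$ with $R$ as in $(\ref{coercive})$, then for some $p>1$
$$
N_J\Bigl(\exp\bigl(-p\,\cQ_J(u^j(\cdot-s))-\tfrac p4\phi(\zeta_s)^2\bigr)\Bigr)<\infty .
$$
\end{lem}

\begin{proof}
Take arbitrary nonnegative unit vectors $f_\la,f'_\la$ and put $d\pi_\la=f_\la(\phi_a)f'_\la(\phi_b)d\PP$. These measures have mass at most $1$. For $v\in L^2(J\times\RR)$, the maximizer of $\langle u,v\rangle-I_J^0(u)$ solves a Neumann problem. Applying (\ref{shift}) with $P=0$ to this maximizer gives
$$
\int e^{\sqrt\la\phi(v)}d\pi_\la\le\exp\Bigl(\la\sup_u\bigl(\langle u,v\rangle-I_J^0(u)\bigr)\Bigr).
$$
By \cite[Theorem 4.5.3]{DZ} and convex duality, $\iota\phi/\sqrt\la$ satisfies the large deviation upper bound on compact sets, with rate $\inf\{I_J^0(u)\mid\iota u=\cdot\,\}$. Exponential tightness holds under $\PP$, and hence under $\pi_\la$ by (\ref{crude}). So the bound holds on closed sets.

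Next, $Y(\phi^\kappa/\sqrt\la)$ is a continuous function of $\iota\phi/\sqrt\la$. By (\ref{crude}), the estimate (\ref{approx}) holds under $\pi_\la$ as well. By Rellich's theorem, $Y(u^\kappa)\to Y(u)$ uniformly on bounded subsets of $H^1$, and $(\iota u,Y(u))$ is weakly continuous there. Since $f_\la,f'_\la$ were arbitrary, for closed $F'\subset X\times\RR$ we get
\begin{multline}\label{joint}
\limsup_{\la\to\infty}\la^{-1}\log N_J\bigl(1_{F'}(\iota\phi/\sqrt\la,Y_\la)\bigr)\\
\le-\inf\{I_J^0(u)\mid(\iota u,Y(u))\in F'\}.
\end{multline}

For (1), take $\la Y_\la=\cV_J$ and divide the range $|Y_\la|\le K$ into short intervals. By (\ref{nelson}), the range $|Y_\la|>K$ contributes at most $e^{(C-K)\la}$.

For (2), let $Z=\cQ_J(u^j(\cdot-s))+\frac14\phi(\zeta_s)^2$, which does not depend on $\la$. By (\ref{coercive}) and (\ref{joint}), $N_J(1_{\{-Z\ge\la\}})\le e^{-p_1\la}$ for some $p_1>1$ and all large $\la$. Any $p\in(1,p_1)$ will do.
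\end{proof}

\subsection{Expansions near wells and instantons}

Assume (A2) in this subsection. The ground state transform of $H^{(j)}-e_j$ is the Ornstein--Uhlenbeck operator $d\Gamma(B_j)$ \cite[Lemmas 3.6 and 3.13]{A}. In particular it has the spectral gap $\omega_j$. The operator $H^{(j)}$ remains bounded below when its potential is multiplied by a number $p>1$ close to $1$. Truncating the potential from below and using monotone convergence of forms, we obtain
\begin{equation}\label{quadratic}
\cT_J[e^{-\cQ_J(h_j)}]=e^{-|J|H^{(j)}},\qquad N_J(e^{-p\cQ_J(h_j)})\le e^{C|J|}.
\end{equation}

We use two kinds of \emph{blocks} $J$.
\begin{itemize}
\item[(a)] $J$ is a cell, $u$ is uniformly close to a well on $J\times\RR$, and $G=1$.
\item[(b)] $J=[\lfloor s\rfloor-R_0,\lfloor s\rfloor+R_0]$, which we call the \emph{core} at $s$. Here $u$ is uniformly close to $u^j(\cdot-s)$ on $J\times\RR$, and
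$$
G=-\fp(\phi(\zeta_s))\,\langle u+\la^{-1/2}\phi,\partial_t\zeta_s\rangle,\qquad\fp(y)=(4\pi)^{-1/2}e^{-y^2/4}.
$$
\end{itemize}
For $v\in L^2(J\times\RR)$ define $M_J(u,v)=\cT_J[G\chi_Je^{-\phi(v)-\cQ_J(u)-\cR_J(u)}]$.

\begin{lem}\label{block}
One can choose the tolerance in {\rm (a)}, then any large integer $R_0$, then the tolerance in {\rm (b)}, and then any small $\ep$, so that the following hold uniformly over all blocks.

\noindent$(1)$ $\|M_J(u,0)\|\le C$, and
$$
\|M_J(u,v)-M_J(u',0)\|\le C(\|u-u'\|_\infty+\|v\|_2)e^{C\|v\|_2^2}.
$$
$(2)$ For every $N$, $M_J(u,0)=\sum_{n<N}\la^{-n/2}M_J^{(n)}(u)+\la^{-N/2}S_{N,\la}(u)$. The operators $M_J^{(n)}(u)$ and $S_{N,\la}(u)$ are bounded and Lipschitz in $u\in L^\infty$, uniformly in $\la$. The $M_J^{(n)}$ are obtained by omitting $\chi_J$ and expanding $Ge^{-\cR_J(u)}$ in powers of $\la^{-1/2}$. Conjugation by $w\mapsto-w$ multiplies $M_J^{(n)}$ by $(-1)^n$.
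\end{lem}

\begin{proof}
Let $G_0=1$ in case (a) and $G_0=\fp(\phi(\zeta_s))$ in case (b). For the reference backgrounds, $N_J((G_0e^{-\cQ_J(u)})^p)<\infty$ for some $p>1$, by (\ref{quadratic}) and Lemma \ref{LD}(2). A small change of $u$ or $s$ multiplies $G_0e^{-\cQ_J(u)}$ by the exponential of a small quadratic polynomial in $\phi$. By (\ref{chaos}), this factor is bounded in any prescribed $L^q$ if the change is small enough. We now use H\"older's inequality, (\ref{crude}), and compactness in $s$ modulo $1$. They give a smaller $p>1$ such that, uniformly over all blocks,
$$
N_J(G_0e^{-\cQ_J(u)}Z)\le C\|Z\|_{p_0p/(p-1)}\qquad\text{for every }Z .
$$
Choose $\ep$ by Lemma \ref{small} for the exponent $3p_0p/(p-1)$. Then we may take for $Z$ any product of $\chi_Je^{-\cR_J(u)}$, $e^{-\phi(v)}$ and a polynomial in $\phi$.

Differentiation along the segment from $(u',0)$ to $(u,v)$ now gives (1). For (2), the Taylor remainder of $e^{-\cR_J}$ is at most $|\cR_J|^N(1+e^{-\cR_J})$, and $\|\cR_J\|_q\le C_q\la^{-1/2}$. In the polynomial terms $\chi_J$ can be removed, since $\PP(\chi_J=0)\le e^{-c\la}$. The same estimates apply after differentiation in $u$. The parity follows from the substitution $\phi\mapsto-\phi$.
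\end{proof}

We take $R_0$ so large that every chain is within the tolerance (a) on all cells outside the cores at its centers. Define the self-adjoint operators
$$
K_j=\cT_{[0,1]}[1_{\{\ep\text{-label }j\}}e^{-\cV_{[0,1]}}].
$$
This definition does not need (A2). By (\ref{shift}), $W_jK_jW_j^*=M_{[0,1]}(h_j,0)$.

\begin{lem}\label{onewell}
$(1)$ For large $\la$, the number $\|K_j\|=e^{-\cE_j(\la)}$ is a simple eigenvalue of $K_j$, with a unit eigenvector $\psi_j\ge0$. The rest of the spectrum has modulus at most $e^{-\cE_j-c}$. The function $\cE_j$ has an asymptotic expansion of the form $(\ref{series})$, independent of $\ep$. The vector $W_j\psi_j$ has an expansion in powers of $\la^{-1/2}$ with leading term $\Omega_j$, and its $n$-th coefficient has parity $(-1)^n$.

\noindent$(2)$ The following limit exists in $(0,\infty)$:
\begin{equation}\label{Aj}
A_j=\langle\partial_tu^j,\zeta\rangle\lim_{\substack{a\to-\infty\\b\to+\infty}}e^{be_j-ae_{j-1}}\,\EE\bigl[\Omega_{j-1}(\phi_a)\,\fp(\phi(\zeta))\,e^{-\cQ_{[a,b]}(u^j)}\,\Omega_j(\phi_b)\bigr].
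\end{equation}
\end{lem}

\begin{proof}
(1) The expansion in Lemma \ref{block}(2) is the Dyson series around $e^{-H^{(j)}}$. Apply perturbation theory to the simple isolated top eigenvalue. The odd terms of the eigenvalue vanish by parity.

(2) Let $J=[t,t']$ with $t$ large and $1\le|J|\le2$. The proof of Lemma \ref{block}(1) gives
$$
e^{|J|e_j}\cT_J[e^{-\cQ_J(u^j)}]=e^{-|J|(H^{(j)}-e_j)}+O(e^{-ct}).
$$
The main term is a contraction which fixes $\Omega_j$. Hence $e^{(b-t)e_j}\cT_{[t,b]}[e^{-\cQ_{[t,b]}(u^j)}]\Omega_j$ converges as $b\to\infty$ to a nonnegative vector $\Omega_j+O(e^{-ct})$. The same holds at $-\infty$. The remaining operator, on $[-t,t]$ with $t$ a large integer, is bounded by Lemma \ref{LD}(2). It is positivity improving by (\ref{hyper}).
\end{proof}

\section{Proof of Theorem \ref{rate}}

In this section we do not assume (A2). Formula (\ref{shift}) with $u=h_j$ and Jensen's inequality give $(W_j^*1,e^{-H_\la}W_j^*1)\ge1$. Together with Lemma \ref{LD}(1), this yields
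\begin{equation}\label{E1}
-o(\la)\le E_1\le0 .
\end{equation}
By Lemmas \ref{classical}(1) and \ref{LD}(1), for each small $\ep$,
\begin{equation}\label{orth}
\Bigl\|e^{-H_\la}-\sum_jK_j\Bigr\|\le e^{-c\la},\qquad\|K_iK_j\|\le e^{-c\la}\quad(i\ne j).
\end{equation}

The ground state process $\bP$ is the stationary reversible process given by $\bE[G]=e^{E_1|J|}(\Omega,\cT_J[Ge^{-\cV_J}]\Omega)$. If the events $F_1,F_2,\dots$ depend on non-overlapping intervals $J_1,J_2,\dots$, then
\begin{equation}\label{product}
\bP\Bigl(\bigcap_nF_n\Bigr)\le\prod_ne^{E_1|J_n|}N_{J_n}(1_{F_n}e^{-\cV_{J_n}}).
\end{equation}
Let $F$ be a bounded function of the field at positive times. Denote its time reflection by $F^-$ and its translate by $t\ge0$ by $F_t$. The Markov property gives
\begin{equation}\label{reflection}
\bE[F^-F_t]=(f,e^{-t(H_\la-E_1)}f),\qquad f=\Omega\,\bE[F\mid\phi_0].
\end{equation}

Put $T=\lceil(\log\la)^2\rceil$. A \emph{rest} at $h_j$ is a run of $T$ consecutive cells of $\ep$-label $j$.

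\begin{lem}\label{local}
Let $i<k$, and let $J$ be an interval with integer endpoints whose length is at most a fixed power of $\la$. Let $\cC$ be the event that $J$ contains a rest at $h_i$ and a later rest at $h_k$. Given $\ep',\tau'>0$, let $\cG$ be the event that some chain $u_\sigma$ from $h_i$ to $h_k$, with spacings at least $\tau'$, satisfies $|\phi/\sqrt\la-u_\sigma|_l<\ep'$ on all cells of $J$. Then for some $\eta>0$ and large $\la$
$$
\bP(\cC)\le e^{-\la d_{ik}+o(\la)},\qquad\bP(\cC\setminus\cG)\le e^{-\la(d_{ik}+\eta)}.
$$
\end{lem}

\begin{proof}
We use $\ep''$-labels, where $\ep''=\min(\ep,\ep')/4$. A \emph{defect} is a pair of adjacent cells which have no common label. By Lemma \ref{classical}(1), a defect costs an action of at least some $c_1>0$. By Lemma \ref{LD}(1), (\ref{E1}) and (\ref{product}), the probability of $n$ or more defects is at most $|J|^ne^{-nc_1\la/3}$. So we may assume that there are at most $n_1$ defects, with $n_1$ fixed, at the price of an error $e^{-\la(d_{ik}+1)}$. Only polynomially many patterns of labels remain, and we fix one of them.

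Take $\gamma\in(0,\ep'')$, and take $R$ as in Lemma \ref{classical}(3) with $K=d_{ik}+1$. Enlarge each defect by $R$ cells on both sides. The connected components of the union, intersected with $J$, will be called clusters. Their number and their lengths are bounded independently of $\la$. We apply (\ref{product}) to the clusters, and Lemma \ref{LD}(1) to the closure of the condition imposed on each cluster. Up to translation, only finitely many such conditions occur. The exponent so obtained is a sum of costs, one for each cluster.

Every cluster costs at least $c_1$. A cluster which does not meet the ends of $J$ begins with $R$ cells of some label $a$ and ends with $R$ cells of some label $b$. It therefore also costs at least $\min(K,d_{ab}-\gamma)$.

On $\cC$, each of the two rests contains a cell outside all clusters. Between these two cells the labels pass from $i$ to $k$. So the total cost is at least $d_{ik}-n_1\gamma$. Since $\gamma$ is arbitrary, the first estimate follows.

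By Lemma \ref{classical}(2), the total cost is at least
$$
d_{ik}+\min\{1,\ c_1,\ 2\min_jd_j\}-n_1\gamma,
$$
unless all clusters lie between the two cells and each has $a<b$. Consider a pattern of this last kind. Suppose that on one cluster the field has distance at least $3\ep''$ from every chain from $h_a$ to $h_b$ with spacings at least $\tau'$. By Lemma \ref{classical}(3) and (5), this cluster then costs at least $\min(K,d_{ab}+\eta_0-\gamma)$, where $\eta_0>0$ depends only on $\ep''$ and $\tau'$. For small $\gamma$, all the cases considered in this paragraph have total probability at most $e^{-\la(d_{ik}+\eta)}$.

In the remaining case the field is within $3\ep''$ of such a chain on each cluster. By (M), the centers of this chain lie in the cluster, at distance at least $R-1$ from its ends. Let $u_\sigma$ be the chain formed by the centers of all clusters. For large $R$ its spacings are at least $\tau'$. It is also within $\ep''$ of the partial chain on each cluster, and within $\ep''$ of the labelled well on every other cell. Hence $\cG$ occurs.
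\end{proof}

\begin{proof}[Proof of Theorem $\ref{rate}$]
(1) Upper bound. Assume (A3). Let $F=\pm1$ if the first rest in $[0,T^2]$ is at $\pm h_*$, and let $F=0$ if there is none. By (\ref{orth}) and (\ref{product}), $\bP(F=0)\le(CTe^{-c\la})^T$. The vector $f$ in (\ref{reflection}) is odd, so it is orthogonal to $\Omega$, and $\|f\|\le1$. By Lemma \ref{local} and the symmetry,
$$
1-e^{-\Delta}\le1-\bE[F^-F_1]\le2\bP(F^-F_1\ne1)\le e^{-\la\dAg(-h_*,h_*)+o(\la)}.
$$

(2) Lower bound. We may assume that $\Delta<m$. Then $E_2$ has a real eigenfunction $\Omega'=\Omega'_+-\Omega'_-$, and we choose its sign so that $0<\|\Omega'_-\|\le\|\Omega'_+\|$. Put $f_\pm=\Omega'_\pm/\|\Omega'_\pm\|$. Pairing $e^{-t(H_\la-E_1)}\Omega'=e^{-t\Delta}\Omega'$ with $\Omega'_-$ gives
\begin{equation}\label{pairing}
(f_-,e^{-t(H_\la-E_1)}f_+)\le1-e^{-t\Delta}\le t\Delta .
\end{equation}

Fix $\delta>0$. By Lemma \ref{classical}(2), there is an interval $J=[a,b]$ such that any two wells $h_i,h_k$ are joined by a path $u$ which is admissible in (\ref{shift}) and has $I_J(u)\le d_{ik}+\delta$. For each of these finitely many paths put $Z=\sqrt\la\phi(1_J\fr(u))+\cQ_J(u)+\cR_J(u)$. By (\ref{chaos}), $\PP(Z>\delta\la)\le e^{-c_2\la}$ for some $c_2>0$.

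Let $\gamma>0$, and choose $\ep$ by Lemma \ref{small} with $p=p_0$. Positivity gives $e^{-H_\la}f_\pm\ge e^{-E_2}f_\pm\ge e^{-m}f_\pm$. By (\ref{orth}), there are $i,k$ such that the nonnegative functions $\tilde f_-=W_iK_if_-$ and $\tilde f_+=W_kK_kf_+$ have $L^2$-norms at least $c_3>0$. By (\ref{crude}), (\ref{shift}) and Lemma \ref{small}, their $L^{q_0}$-norms are at most $e^{\gamma\la}$. H\"older's inequality shows that the sets $S_\pm=\{\tilde f_\pm\ge c_3/2\}$ have measure at least $e^{-C\gamma\la}$, where $C$ depends only on $m$. By the lower bound in (\ref{hyper}), for small $\gamma$ we have
$$
\PP(\phi_a\in S_-,\ \phi_b\in S_+)\ge e^{-C'\gamma\la}\ge2e^{-c_2\la}.
$$
Therefore
\begin{align*}
(f_-,e^{-(|J|+2)H_\la}f_+)&\ge(K_if_-,e^{-|J|H_\la}K_kf_+)\\
&=e^{-\la I_J(u)}\,\EE[\tilde f_-(\phi_a)e^{-Z}\tilde f_+(\phi_b)]
\ \ge\ c\,e^{-\la(d_{ik}+2\delta+C'\gamma)}.
\end{align*}
Combine this with (\ref{E1}) and (\ref{pairing}). Let $\gamma\to0$, and then $\delta\to0$.
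\end{proof}

\section{Proof of Theorem \ref{main} and Theorem \ref{expansion}}

We assume (A1), (A2), (A4), and we fix $R_0$ and $\ep$ as in Section 3.3. From now on a rest is either a rest at $h_0$, called negative, or a rest at $h_r$, called positive. Put $\delta_j=\cE_j-E_1$. Note that $e^{-cT}=O(\la^{-\infty})$.

\begin{lem}\label{low}
There is an integer $n\ge1$ such that the following hold for large $\la$.

\noindent$(1)$ $E_1$ and $E_2$ are simple eigenvalues, and both equal $\cE_0+O(e^{-c\la})$. Their eigenfunctions are
$$
\Omega=\frac{\psi_r+\psi_0}{\sqrt2}+O(e^{-c\la}),\qquad\Omega'=\frac{\psi_r-\psi_0}{\sqrt2}+O(e^{-c\la}).
$$
The rest of the spectrum lies above $E_1+2\la^{-n}$, and $\delta_j\ge2\la^{-n}$ for $j\ne0,r$.

\noindent$(2)$ Let $\Lambda=\lceil\la^{n+3}\rceil$. The probability that $[0,\Lambda]$ contains no rest is at most $e^{-2\la^2}$.
\end{lem}

\begin{proof}
(1) Write $K_j=e^{-\cE_j}\psi_j\otimes\psi_j+K_j'$ and $K'=\sum_jK_j'$. By (\ref{orth}), the quantities $(\psi_i,\psi_j)$, $K_i'\psi_j$ and $K_i'K_j'$ are $O(e^{-c\la})$ for $i\ne j$. For every fixed $N$ we thus have $\|K'\|^N\le\sum_j\|K_j'\|^N+O(e^{-c\la})$, which gives $\|K'\|\le e^{-e_0-c}$. Up to an error $O(e^{-c\la})$, the operator $e^{-H_\la}$ is therefore the direct sum of two operators. The first is diagonal, with entries $e^{-\cE_j}$, in an orthonormal system exponentially close to $(\psi_j)$. The second has norm at most $e^{-e_0-c}$.

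Now $\cE_0=\cE_r$, and by (A4) every other $\cE_j$ exceeds this value by $3\la^{-n}$ for some $n$. Hence the spectral subspace near $\cE_0$ is two dimensional and exponentially close to the span of $\psi_0,\psi_r$. The map $w\mapsto-w$ exchanges $\psi_0$ and $\psi_r$ and fixes $\Omega$. This proves (1).

(2) The normalized transfer operator of the event that $[0,T]$ is not a rest is $e^{TE_1}(e^{-TH_\la}-K_0^T-K_r^T)$. By (1) and Lemma \ref{onewell}(1), $e^{TE_1}(K_0^T+K_r^T)$ is the projection onto the span of $\Omega,\Omega'$, up to $O(\la^{-\infty})$. So this transfer operator has norm at most $1-\la^{-n}$. Apply (\ref{product}) to $\lfloor\Lambda/T\rfloor$ such intervals.
\end{proof}

Let $J=[-(2r+3)\Lambda,(2r+3)\Lambda]$. Let $\cC$ and $\cG$ be the events of Lemma \ref{local} for $i=0$, $k=r$ and some $\ep'\le\ep/2$. Let $\cX$ be the event that some $\Lambda$ consecutive cells of $J$ contain no rest. Then $\bP(\cX)\le e^{-\la^2}$. By (M), on $\cG\setminus\cX$ we have the following picture.
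\begin{itemize}
\item[(P)] The cells of $J$ to the left of $\sigma_1-C$ have label $0$, and no cell to the right of $\sigma_1$ has label $0$. No cell to the left of $\sigma_r$ has label $r$. In particular all negative rests precede all positive rests. If $|\sigma_1|\le\Lambda$, then $\sigma_r-\sigma_1\le\Lambda+2$.
\end{itemize}
For $t\in{\mathbb Z}$, let $F_t$ be the sign of the first rest contained in $[t,t+\Lambda]$, and let $F_t=0$ if there is none. Put
$$
\cB^a=\{F_{a-T}=-1,\ F_{a-T+1}=1\}.
$$
On this event a negative rest ends at time $a$ and the next rest is positive.

\begin{lem}\label{gaprate}
For some $\eta>0$, $\Delta(\la)=4\bP(\cB^0)+O(e^{-\la(d+\eta)})$.
\end{lem}

\begin{proof}
Apply (\ref{reflection}) to $F=F_0$. By Lemma \ref{low}(1), $[0,T]$ is a rest with probability $1-O(e^{-c\la})$. Hence
$$
f=e^{E_1}(K_r-K_0)\Omega+O(e^{-c\la})=\Omega'+O(e^{-c\la}).
$$
Since $\Lambda\Delta$ is exponentially small, the spectral theorem gives
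$$
\bE[F^-(F_\Lambda-F_{\Lambda+1})]=\Delta\,(1+O(e^{-c\la}))+O(e^{-\la^2}).
$$
Outside $\cX$, the difference $F_\Lambda-F_{\Lambda+1}$ equals $-2$ on $\cB^{\Lambda+T}$, equals $2$ on the image of this event under $\phi\mapsto-\phi$, and vanishes elsewhere. We have $\cB^{\Lambda+T}\subset\cC$. By (P), $F^-=-1$ on $\cB^{\Lambda+T}\cap\cG\setminus\cX$. By Lemma \ref{local} and the symmetry, the expectation is therefore $4\bP(\cB^0)+O(e^{-\la(d+\eta)})$. Finally, $\bP(\cB^0)\le e^{-\la d+o(\la)}$, so the relative error $O(e^{-c\la})$ can be absorbed.
\end{proof}

We now introduce the centers of the instantons as coordinates. Let $u_\bs$ be a chain from $h_0$ to $h_r$. Using a fixed smooth cut-off function of $t$, we change it outside $[s_1-T,s_r+T]$ into a path $\bar u_\bs$ which equals $h_0$ for $t\le s_1-T-1$ and $h_r$ for $t\ge s_r+T+1$. This changes the action, and the left side of (\ref{residual}), by $O(\la^{-\infty})$. Let $J_\bs=[\lfloor s_1\rfloor-3T,\lfloor s_r\rfloor+3T]$. Let $\Theta_\bs$ be the indicator function of the event that $|\phi/\sqrt\la-\bar u_\bs|_l\le\ep$ on all cells of $J_\bs$. With $y(s)=\phi(\zeta_s)$, define
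$$
\Xi_\bs=\prod_{j=1}^r\fp\bigl(y(s_j)-\sqrt\la\langle u^j,\zeta\rangle\bigr)\,y'(s_j),\qquad
X^b=\int\Theta_\bs\Xi_\bs\,d\bs\quad(b\in{\mathbb Z}).
$$
The integral is over $b\le s_1<b+1$ and $\tau_*\le\tau_j\le2\Lambda$, where $\tau_*$ is a large constant to be fixed below.

\begin{lem}\label{collective}
For every large $\tau_*$ there is $\eta>0$ such that $\bP(\cB^0)=\bE[X^0]+O(e^{-\la(d+\eta)})$.
\end{lem}

\begin{proof}
For bounded $a$ and $b$, the variables $1_{\cB^a}$ and $X^b$ vanish outside $\cC$. They are bounded by a power of $\la$, because $|y'(s_j)|\le C\sqrt\la$ when $\Theta_\bs=1$.

Choose $\theta\in(0,1)$ so small that $|\bs-\sigma|_\infty\le\theta$ implies $\sup_l|u_\bs-u_\sigma|_l\le\ep/4$. On $\cG$ we have $y(s)/\sqrt\la=\langle u_\sigma,\zeta_s\rangle+O(\ep')$. The main term increases with $s$. At $s=\sigma_j\pm\theta$ it tends to $\langle u^j,\zeta_{\pm\theta}\rangle$ as $\tau'\to\infty$. We can therefore choose $\ep'\le\ep/2$ and $\tau'\ge\tau_*+2$ so that on $\cG$
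$$
\pm\bigl(y(s)-\sqrt\la\langle u^j,\zeta\rangle\bigr)\ge c\sqrt\la\qquad\text{if }\pm(s-\sigma_j)\ge\theta\text{ and }[s-1,s+1]\subset J.
$$
Thus $\Theta_\bs\Xi_\bs=O(e^{-c\la})$ outside the cube $|\bs-\sigma|_\infty\le\theta$. Inside the cube $\Theta_\bs=1$, provided that $J_\bs\subset J$. Each factor of $\Xi_\bs$ is an exact derivative and $\int\fp=1$, so the integral over the cube is $1+O(e^{-c\la})$.

Now work on $\cG\setminus\cX$ and use (P). If $\cB^0$ occurs, then $|\sigma_1|\le C$, and the cube lies in the union of the domains of the $X^b$ with $|b|\le C'$. If $|\sigma_1|>2$, then $X^0=O(e^{-c\la})$. If $|\sigma_1|\le2$, then exactly one event $\cB^a$ with $|a|\le C'$ occurs, namely the one for which $a$ is the end of the last negative rest. Here $C'$ is a large constant. In all cases
\begin{align*}
1_{\cB^0}&=\sum_{|b|\le C'}1_{\cB^0}X^b+O(e^{-c\la})1_\cC,\\
X^0&=\sum_{|a|\le C'}1_{\cB^a}X^0+O(e^{-c\la})1_\cC .
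\end{align*}
By stationarity, the two sums have the same expectation. Lemma \ref{local} bounds the error terms and the contribution of $(\cC\setminus\cG)\cup\cX$.
\end{proof}

\begin{lem}\label{factor}
For $\tau_*\le\tau_j\le2\Lambda$ define $Z(\bs)$ by
$$
\bE[\Theta_\bs\Xi_\bs]=\la^{r/2}\exp\Bigl(-\la I(u_\bs)-\sum_{j=1}^{r-1}\delta_j\tau_j\Bigr)Z(\bs).
$$
Then $|Z(\bs)|\le Ce^{C\la\vartheta^2}$, with $C$ independent of large $\tau_*$. Moreover $Z(\bs)\to\frac12\prod_{j=1}^rA_j$ whenever $\la\to\infty$ and $\la\vartheta^2\to0$.
\end{lem}

\begin{proof}
Apply (\ref{shift}) with $u=\bar u_\bs$, and divide $J_\bs$ into the $r$ cores and the remaining cells. The function $\Theta_\bs$ becomes the product of the $\chi_{J'}$ over these blocks $J'$. The argument of the $j$-th function $\fp$ becomes $\phi(\zeta_{s_j})+z_j$, where $|z_j|\le C\sqrt\la\vartheta$ by Lemma \ref{interaction}(1). We write
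$$
\fp(\phi(\zeta_{s_j})+z_j)=\fp(\phi(\zeta_{s_j}))\,e^{-z_j\phi(\zeta_{s_j})/2}e^{-z_j^2/4}.
$$
With the blocks in time order, we obtain
\begin{multline}\label{blocks}
\bE[\Theta_\bs\Xi_\bs]=\la^{r/2}\exp\Bigl(-\la I(\bar u_\bs)+E_1|J_\bs|-\frac14\sum_jz_j^2\Bigr)\\
\times\Bigl(W_0\Omega,\ \prod_{J'}M_{J'}(\bar u_\bs,v_{J'})\,W_r\Omega\Bigr).
\end{multline}
Here $v_{J'}=\sqrt\la\,1_{J'}\fr(\bar u_\bs)$, with $z_j\zeta_{s_j}/2$ added on the $j$-th core. By (\ref{residual}),
$$
\sum_{J'}\|v_{J'}\|_2\le C\sqrt\la\vartheta+O(\la^{-\infty}).
$$

Let $\tilde K_j=e^{\cE_j}W_jK_jW_j^*$, which has norm $1$. Put $s_0=-\infty$ and $s_{r+1}=\infty$. For a cell $J'$ outside the cores and between $s_j$ and $s_{j+1}$, Lemma \ref{block}(1) gives
\begin{equation}\label{cellbound}
\|e^{\cE_j}M_{J'}(\bar u_\bs,v_{J'})-\tilde K_j\|\le C\bigl(e^{-c\,{\rm dist}(J',\bs)}+\|v_{J'}\|_2\bigr)e^{C\|v_{J'}\|_2^2}.
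\end{equation}
For $1\le j<r$ there are $\tau_j+O(1)$ such cells, and normalizing them produces the factor $e^{-\delta_j\tau_j}$. At the two ends $\delta_0=\delta_r=O(e^{-c\la})$. By (\ref{cellbound}), any product of the normalized cell operators and the core operators has norm at most
$$
C\exp\Bigl(C\sum_{J'}\bigl(\|v_{J'}\|_2+\|v_{J'}\|_2^2\bigr)\Bigr)\le Ce^{C\la\vartheta^2}.
$$
This proves the bound on $Z$.

Suppose that $\la\vartheta^2\to0$, and fix a large integer $R$. Replace the normalized cell operators outside the intervals $[\lfloor s_j\rfloor-R,\lfloor s_j\rfloor+R]$ by the corresponding $\tilde K_j$. By (\ref{cellbound}), this changes $Z$ by $O(e^{-cR})+o(1)$. The exponents of the resulting powers of $\tilde K_j$ tend to infinity. By Lemma \ref{onewell}(1), these powers converge in norm to $\Omega_j\otimes\Omega_j$. By Lemma \ref{low}(1), $(\Omega_0,W_0\Omega)$ and $(\Omega_r,W_r\Omega)$ tend to $1/\sqrt2$.

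The product thus splits into $r$ scalar factors. By Lemma \ref{block}, the $j$-th factor is, up to $o(1)$, the right side of (\ref{Aj}) before passing to the limit, with $a=\lfloor s_j\rfloor-R-s_j$ and $b=\lfloor s_j\rfloor+R-s_j$. Now let $R\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem $\ref{main}$]
By Lemmas \ref{gaprate}--\ref{factor},
\begin{equation}\label{integral}
\Delta(\la)=4\la^{r/2}\int_0^1ds_1\int_{[\tau_*,2\Lambda]^{r-1}}e^{-\la I(u_\bs)-\sum_j\delta_j\tau_j}Z(\bs)\,d\tau+O(e^{-\la(d+\eta)}).
\end{equation}
We have $\vartheta^2=o(\sum_j\Phi_j(\tau_j))$ as $\min_j\tau_j\to\infty$. By (\ref{repulsion}), we can fix $\tau_*$ so large that the integrand is bounded by
$$
Ce^{-\la d}\prod_{j=1}^{r-1}\exp\Bigl(-\delta_j\tau_j-\frac\la2\Phi_j(\tau_j)\Bigr).
$$

If $\nu_j>0$, define $t_j$ by $\la\Phi_j(t_j)=1$ and substitute $\tau_j=t_j+x_j$. Then $t_j\sim\omega_j^{-1}\log\la$ and $\la\Phi_j(\tau_j)\to e^{-\omega_jx_j}$. Also $\la\Phi_j(\tau_j)\ge e^{-\omega_jx_j}$ for $x_j\le0$.

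If $\nu_j=0$, substitute $\tau_j=x_j/\delta_j$. In this case $\delta_j=O(1/\la)$ and $\Lambda\delta_j\to\infty$, and $\la\Phi_j(\tau_j)\to0$ for $x_j>0$.

For fixed $(x_j)$ we have $\la\vartheta^2\to0$. Dominated convergence now gives the constant $4\cdot\frac12\prod_jA_j$, and one factor for each spacing. If $\nu_j=0$, this factor is $1/\delta_j\sim G_j(\la)$. If $\nu_j>0$, then $\delta_j=\nu_j\omega_j+O(1/\la)$, and the factor is
$$
e^{-\nu_j\omega_jt_j}\int_\RR\exp\bigl(-\nu_j\omega_jx-e^{-\omega_jx}\bigr)dx
=\Bigl(\frac{t_j^{\beta_j}}{b_j\la}\Bigr)^{\nu_j}\frac{\Gamma(\nu_j)}{\omega_j}\sim G_j(\la).
$$
The error term in (\ref{integral}) is negligible in comparison.
\end{proof}

\begin{proof}[Proof of Theorem $\ref{expansion}$]
Let $r=1$ and $s=s_1\in[0,1)$. Then $\vartheta=0$, and (\ref{integral}) becomes
$$
\Delta(\la)=4\sqrt\la\,e^{-\la d}\Bigl(\int_0^1Z(s)ds+O(\la^{-\infty})\Bigr).
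$$
The first and last blocks in (\ref{blocks}) are exactly $W_0K_0W_0^*$ and $W_1K_1W_1^*$. So, with an error $O(\la^{-\infty})$, we may replace the boundary vectors by $W_0\psi_0/\sqrt2$ and $W_1\psi_1/\sqrt2$. With the same error we replace $\bar u_s$ by $u^1(\cdot-s)$, $v_{J'}$ by $0$, and $E_1$ by $\cE_0$.

Put $M_l=e^{\cE_0}M_{[l,l+1]}(u^1(\cdot-s),0)$ and $\psi=W_1\psi_1$. Since $\tilde K_1\psi=\psi$, the vector to the right of the core equals, up to $O(e^{-cT})$,
$$
\Psi_+=\psi+\sum_{l\ge R_0}M_{R_0}\cdots M_{l-1}(M_l-\tilde K_1)\psi .
$$
By Lemma \ref{block}(2), $M_l-\tilde K_1$ has an expansion whose coefficients and remainders are $O(e^{-cl})$. Products of consecutive $M_l$, or of their leading terms, are uniformly bounded. Hence the $l$-th summand has an expansion to order $N$ whose coefficients and remainder are $O(l^Ne^{-cl})$. Summing over $l$, we get a complete expansion of $\Psi_+$ in powers of $\la^{-1/2}$, uniformly in $s$. The same holds for the vector to the left of the core and for the core operator. So it holds for $Z(s)$. The $n$-th coefficient of each factor has parity $(-1)^n$, so the odd powers drop out of $Z(s)$. By Lemma \ref{factor}, $\alpha_0=2A_1$.

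It remains to compute $A_1$. Here $H^{(0)}=H^{(1)}$. Under the weight
$$
e^{(b-a)e_1}\Omega_1(\phi_a)e^{-\cQ_{[a,b]}(h_1)}\Omega_1(\phi_b),
$$
the field on $[a,b]\times\RR$ has the law of $\sqrt2\cL_*^{-1/2}\xi$, where $\xi$ is white noise. Passing to the Wick ordering of this field adds $\varrho$ to $\wick{\phi^2}$. Since $q\in L^2(\RR^2)$, the operator $\cK$ is Hilbert--Schmidt, and $\cL_*^{-1/2}1_{[a,b]}q\cL_*^{-1/2}\to\cK$ in that norm. By Lemma \ref{interaction}(1), $1+\cK\ge0$, and its kernel is spanned by the unit vector
$$
\varphi_0=\cL_*^{1/2}\partial_tu^1/\langle\partial_tu^1,\cL_*\partial_tu^1\rangle^{1/2}.
$$
Put $\hat\zeta=\cL_*^{-1/2}\zeta$. Then $\langle\varphi_0,\hat\zeta\rangle>0$, so $1+\cK+\hat\zeta\otimes\hat\zeta$ is strictly positive. This allows us to pass to the limit in (\ref{Aj}):
$$
A_1=\langle\partial_tu^1,\zeta\rangle\,e^{-\frac14\iint q\varrho}\;\EE\Bigl[\fp\bigl(\sqrt2\langle\xi,\hat\zeta\rangle\bigr)\exp\bigl(-\tfrac12\wick{\langle\xi,\cK\xi\rangle}\bigr)\Bigr].
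$$
Integrate first over $\xi_0=\langle\xi,\varphi_0\rangle$. Its Gaussian density times $e^{(\xi_0^2-1)/2}$ is the constant $(2\pi)^{-1/2}e^{-1/2}$. The integral of $\fp$ over $\xi_0$ is $1/(\sqrt2\langle\varphi_0,\hat\zeta\rangle)$. The other coordinates give $D^{-1/2}$. This proves the formula for $\alpha_0$.
\end{proof}

\section{Examples}

Let $g(x)=\delta^{-1}g_1(x/\delta)$, where $g_1\ge0$ is smooth with compact support and integral $1$. Write $h=ye^{-m|x|}+h^\perp$ with $h^\perp(0)=0$. Since $H^1\subset C^{1/2}$, as $\delta\to0$ the functional $U$ converges, with all derivatives and uniformly on bounded sets, to
$$
\frac m2y^2+P(y)+\frac14\|Bh^\perp\|_{L^2}^2 .
$$
It is also uniformly coercive. For small $\delta$ and bounded $y$, the minimum over $h^\perp$ is therefore attained at a unique nondegenerate point. The minimum value $U_\delta(y)$ tends to $\frac m2y^2+P(y)$, smoothly in $y$ and in the coefficients of $P$.

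(1) Let $P(y)=y^6-ay^4$. For $a=\sqrt{2m}$ the limit is $y^2(y^2-a/2)^2$, which has three nondegenerate zeros. By the implicit function theorem, for small $\delta$ we can adjust $a$ so that (A1) and (A2) hold with $\cZ=\{-h_*,0,h_*\}$. At the middle well $B_1=B$. So $e_1=0$, $\omega_1=m$ and $\beta_1=1/2$. At the outer wells $gP''(h_*)\ne0$, so $e_0<0$. Theorem \ref{main} gives
$$
\Delta(\la)\sim C\la^{1-\nu}(\log\la)^{\nu/2}e^{-\la d},\qquad\nu=|e_0|/m,\quad C>0.
$$

(2) Let $P(y)=(y^2-1)^4-\frac m2y^2+\sum_{i=0}^3c_iy^{2i}$. For small $\delta$ we can choose small $c_i$ so that $U_\delta$ and its first three derivatives vanish at $y=1$. Then (A1) and (A3) hold but (A2) fails. Theorem \ref{rate} still determines the decay rate.

\section{Appendix}

\subsection{Agmon distance and instantons: proof of Lemma \ref{classical}}

We use repeatedly the identity
\begin{equation}\label{lattice}
I(u\vee u')+I(u\wedge u')=I(u)+I(u'),
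\end{equation}
and the same identity for $U$.

(1) A well solves $B^2h+2gP'(h)=0$. So it is smooth, and it is a multiple of $e^{-m|x|}$ on each side of $[-\ell,\ell]$. If $h$ and $k$ are wells, then so is $h\vee k$. If $h(x_0)=k(x_0)$, then $h\vee k$ has the same Cauchy data at $x_0$ as $h$ and as $k$, and so $h=k$. Thus the wells are strictly ordered.

Suppose that $I_J(u_n)\to0$. Since $I_J\ge I_J^0-C$, a subsequence converges weakly in $H^1$ to some $u$, and $\iint gP(u_n)\to\iint gP(u)$ by Rellich's theorem. Then $I_J(u)=0$, so $u$ is a well. Also $I_J^0(u_n)\to I_J^0(u)$, so the convergence is strong. This proves (1). In particular, every path of finite action tends to wells as $t\to\pm\infty$, and $d_j>0$.

(3) Among $R$ cells of label $i$, one has action at most $K/R$. On that cell $u$ is $H^1$-close to a well, which must be $h_i$. Interpolate linearly in $t$ between $u$ and $h_i$ on this cell, and continue by $h_i$. This costs an action which tends to $0$ as $R\to\infty$. We call this operation cutting. Cutting at both ends proves (3).

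(2) By cutting and density, we can restrict the infimum to paths which are smooth curves in $H^2(\RR)$ and constant for large $|t|$. For these paths, $\frac14\|\partial_tu\|^2+U\ge\sqrt U\|\partial_tu\|$ gives $d_{ik}\ge\dAg(h_i,h_k)$. Conversely, smooth curves $c$ suffice in the definition of $\dAg$. Reparametrize such a curve by $dt=\frac12(\|c'\|+\delta)(U(c)+\delta)^{-1/2}ds$. Its action is then at most $\int_0^1(U(c)+\delta)^{1/2}(\|c'\|+\delta)ds$, and we let $\delta\to0$.

If $i<j<k$ and $u\in\cP_{ik}$, then (\ref{lattice}) gives $I(u)=I(u\wedge h_j)+I(u\vee h_j)\ge d_{ij}+d_{jk}$. The opposite inequality is the triangle inequality.

(4) By (\ref{lattice}) there are minimizing sequences in $\cP_{j-1,j}$ with $h_{j-1}\le u_n\le h_j$. Take any such sequence, and translate it so that $\|u_n(0)-h_{j-1}\|_{L^2}=\frac12\|h_j-h_{j-1}\|_{L^2}$. A subsequence converges to some $u$, weakly in $H^1$ on bounded strips. The $u_n$ decay uniformly in $x$ and are equicontinuous as curves in $L^2(\RR)$. So they also converge in $L^2(\RR)$, locally uniformly in $t$. Thus $u(0)$ is not a well, and $0<I(u)\le d_j$.

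Let $h_a,h_b$ be the limits of $u$ at $-\infty$ and $+\infty$, so that $a,b\in\{j-1,j\}$. Cutting $u_n$ far to the left and far to the right, we get
$$
d_j\ge d_{j-1,a}+I(u)+d_{b,j}.
$$
Hence $a=j-1$, $b=j$, and $u$ is a minimizer. The action of $u_n$ outside a large interval is now small for large $n$. By (1), $u_n\to u$ in $L^2(\RR)$ uniformly in $t\in\RR$.

Minimizers solve $\fr(u)=0$ and are smooth. If $u$ and $u'$ are minimizers, then so is $u\vee u'$, by (\ref{lattice}). Apply the strong maximum principle to $u\vee u'-u$ and to $u\vee u'-u'$. It shows that two minimizers which agree at one point are equal. So $u(\cdot+s)-u$ has no zero for $s>0$, and the limits at $\pm\infty$ force it to be positive. Thus $\partial_tu\ge0$, and the maximum principle gives $\partial_tu>0$. Every other minimizer agrees at the origin with some translate of $u$, and therefore equals that translate.

(5) Let $u\in\cP_{ik}$ vary so that $I(u)\to d_{ik}$, and put $u_{(j)}=(u\vee h_{j-1})\wedge h_j$. By (\ref{lattice}),
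$$
I(u)=I(u\wedge h_i)+\sum_{j=i+1}^kI(u_{(j)})+I(u\vee h_k).
$$
By (2), the first and last terms tend to $0$, and $I(u_{(j)})\to d_j$. By (1) and the proof of (4), the functions
$$
u\wedge h_i-h_i,\qquad u\vee h_k-h_k,\qquad u_{(j)}-u^j(\cdot-s_j)\quad(i<j\le k)
$$
tend to $0$ in $L^2$, uniformly in $t$, for suitable $s_j$. Their sum is $u-u_\bs$. Finally, $(h_j-u_{(j)})(u_{(j+1)}-h_j)=0$. At time $s_j$ this gives $\langle h_j-u^j(0),u^{j+1}(-\tau_j)-h_j\rangle\to0$. Since the instantons are strictly increasing, $\tau_j\to+\infty$.\qed

\subsection{Interaction of instantons: proof of Lemma \ref{interaction}}

Fix $j$ and set
$$
\cN(a)=g\bigl(P(h_j+a)-P(h_j)-P'(h_j)a-\tfrac12P''(h_j)a^2\bigr).
$$
Then $U(h_j+a)=\frac14\|B_ja\|^2+\int\cN(a)dx$. The positive bounded function $z=h_j-u^j$ satisfies
\begin{equation}\label{tail}
(-\partial_t^2+B_j^2)z=n,\qquad n=2\cN'(-z),\qquad|n|\le Cgz^2 .
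\end{equation}
The function $\tilde z(t)=u^{j+1}(-t)-h_j$ satisfies an equation of the same kind, and all we prove about $z$ holds for $\tilde z$.

(1) By elliptic estimates, $\|z(t)\|_\infty\to0$ as $t\to\infty$. Then (\ref{tail}) gives $\partial_t^2\|z\|_{L^2}\ge(\omega_j^2-o(1))\|z\|_{L^2}$. The comparison principle gives the decay in $L^2$, and elliptic estimates give the other bounds.

The operator $\cL_j$ is a relatively compact perturbation of $-\partial_t^2+1_{t<0}B_{j-1}^2+1_{t>0}B_j^2$, which is strictly positive. It has the positive eigenfunction $\partial_tu^j$ with eigenvalue $0$. So $0$ is the bottom of the spectrum, and it is simple and isolated. Since $\langle\partial_tu^j,\zeta\rangle>0$, the inequality (\ref{coercive}) holds for $J=\RR$.

For $J\supset[-R,R]$, take a quadratic partition of unity in $t$ with two members, supported in $|t|<R$ and in $|t|>R/2$. On the first piece use the case $J=\RR$. On the second use (A2) at each fixed time. The localization error is $O(R^{-2})\|z\|_2^2$, which proves (\ref{coercive}).

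(2) We first find the exact decay of $z$. Write $\omega=\omega_j$, $\beta=\beta_j$, and $1_\ell=1_{[-\ell,\ell]}$. We claim that, in operator norm as $t\to\infty$,
\begin{equation}\label{kernel}
1_\ell\frac{e^{-tB_j}}{2B_j}1_\ell=t^{-\beta}e^{-\omega t}\Bigl(\sum_p1_\ell\varphi_p\otimes1_\ell\varphi_p+o(1)\Bigr).
\end{equation}
Here the sum has one or two terms, and the $\varphi_p$ are positive solutions of $B_j^2\varphi=\omega^2\varphi$ of at most linear growth.

If $\omega<m$, then $\omega^2$ is a simple isolated eigenvalue, and the claim is clear. If $\omega=m$, we use the eigenfunction expansion on the line \cite{DT}. Let $f_\pm(x,k)$ be the Jost solutions for the compactly supported potential $2gP''(h_j)$, and let ${\sf w}(k)$ be their Wronskian. These functions are entire in $k$. The transmission coefficient has modulus $2k/|{\sf w}(k)|\le1$. The kernel of $e^{-tB_j}/2B_j$ is
$$
\frac1{2\pi}\int_0^\infty\frac{e^{-t\sqrt{m^2+k^2}}}{2\sqrt{m^2+k^2}}\,\frac{4k^2}{|{\sf w}(k)|^2}\sum_\pm f_\pm(x,k)\overline{f_\pm(x',k)}\,dk .
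$$
We have ${\sf w}(0)=0$ exactly when there is a nonzero bounded solution. In that case the zero is simple, by the bound on the transmission coefficient. Since $B_j^2\ge m^2$, Sturm's theorem gives $f_\pm(\cdot,0)>0$. Laplace's method at $k=0$ now proves (\ref{kernel}), with the $\varphi_p$ positive multiples of $f_\pm(\cdot,0)$.

Since $z$ is bounded in $L^2(\RR)$, we have $z(t)=\int(2B_j)^{-1}e^{-|t-s|B_j}n(s)ds$. The source $n(s)$ is bounded and supported in $[-\ell,\ell]$, and it is $O(e^{-3\omega s/2})$ for $s\ge0$. By dominated convergence,
\begin{equation}\label{sharp}
1_\ell z(t)=t^{-\beta}e^{-\omega t}\Bigl(\sum_pc_p1_\ell\varphi_p+o(1)\Bigr),\qquad c_p=\int e^{\omega s}\langle n(s),\varphi_p\rangle ds .
\end{equation}

We show that $c_p>0$. We have $0<z\le Ce^{-m|x|}$, so $\rho(t)=\langle z(t),\varphi_p\rangle$ is positive and bounded. It solves $-\rho''+\omega^2\rho=\langle n,\varphi_p\rangle$, and hence $c_p=2\omega\lim_{t\to\infty}e^{\omega t}\rho(t)$. Moreover $|\langle n,\varphi_p\rangle|\le C\|z(t)\|_\infty\rho$, so $\rho''=(\omega^2+O(e^{-ct}))\rho$. A nonzero bounded solution of such an equation is asymptotic to a nonzero multiple of $e^{-\omega t}$. Thus $c_p>0$.

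Let $\tilde c_p>0$ be the corresponding constants for $\tilde z$, and put $b_j=\frac12\sum_pc_p\tilde c_p$. Dominated convergence gives
\begin{equation}\label{pair}
\frac12\int\langle n(t),\tilde z(\tau-t)\rangle dt=(1+o(1))\,\Phi_j(\tau).
\end{equation}

We prove (\ref{repulsion}) and (\ref{residual}) by adding one instanton at a time. Let $h_j-a$ be the part of the chain from $h_i$ to $h_j$, and let $h_j+\tilde a$ be the next instanton. Thus
$$
a=z(\cdot-s_j)+a',\qquad a'=\sum_{i<l<j}\bigl(h_l-u^l(\cdot-s_l)\bigr),\qquad\tilde a=\tilde z(s_{j+1}-\cdot).
$$
By (1) we have $\tilde a\le Ce^{-7\omega_j(s_{j+1}-t)/8}$ for $t\le s_j$. For $t\ge s_j$ we have
$$
a'\le C\sum_{i<l<j}e^{-7\omega_l(t-s_l)/8},\qquad z(\cdot-s_j)\,\tilde a\le Ce^{-7\omega_j\max(\tau_j,\,t-s_j)/8}.
$$
Hence the suprema of $a\tilde a$ over the cells have sum at most $C\vartheta$. Since
$$
\fr(h_j-a+\tilde a)-\fr(h_j-a)=\cN'(\tilde a-a)-\cN'(\tilde a)-\cN'(-a)=O(ga\tilde a),
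$$
this proves (\ref{residual}).

For the action, integrate the quadratic cross term by parts and use the equation for $\tilde a$. We get
\begin{align*}
&I(h_j-a+\tilde a)-I(h_j-a)-d_{j+1}\\
&\qquad=\iint\bigl[\cN(\tilde a-a)-\cN(\tilde a)+a\cN'(\tilde a)-\cN(-a)\bigr]\\
&\qquad=\iint\tilde a\,\cN'(-a)+O\Bigl(\iint ga^2\tilde a^2\Bigr).
\end{align*}
The last term is $O(\vartheta^2)=o(\sum_l\Phi_l(\tau_l))$. The first term differs from the left side of (\ref{pair}) at $\tau=\tau_j$ by $O(\iint g\tilde aa')$. For $t\ge0$, (\ref{sharp}) gives
$$
\|1_\ell\tilde a(s_j-t)\|_{L^2}\le Ce^{-ct}\Phi_j(\tau_j),\qquad
\|1_\ell a'(s_j+t)\|_{L^2}\le Ce^{-ct}\sum_{i<l<j}\Phi_l(\tau_l).
$$
The other factors, $a'(s_j-t)$ and $\tilde a(s_j+t)$, are bounded, and they tend to $0$ for fixed $t$ as the spacings grow. By dominated convergence, $\iint g\tilde aa'=o(\sum_l\Phi_l(\tau_l))$. This proves (\ref{repulsion}).\qed

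\end{document}
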